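\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\cdp}{\chi_{\mathrm{DP}}}
\newcommand{\Prob}{\mathbb{P}}

\title{The choice number of random regular graphs and binomial random graphs of small degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is $q$-choosable if it can be properly coloured from any assignment of lists of $q$ colours to its vertices. Shi and Wormald proved that the random $4$-regular graph is asymptotically almost surely $3$-colourable, but it has remained open whether it is $3$-choosable. We prove that it is. We also show that the choice number of the random $6$-regular graph is asymptotically almost surely $4$.

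The same argument shows that $\mathbb{G}(n,c/n)$ is asymptotically almost surely $3$-choosable for $c \leq 3.69$ and $4$-choosable for $c \leq 6.3$. Both ranges extend past the appearance of the relevant core. All of these results hold for correspondence colouring as well.
\end{abstract}

\section{Introduction}

The \emph{choice number} $\ch(G)$ of a graph $G$ is the least $q$ such that, whenever every vertex is given a list of $q$ colours, $G$ has a proper colouring in which every vertex takes a colour from its list~\cite{ERT, Vizing}. We work with a stronger notion, due to Dvo\v{r}\'ak and Postle~\cite{DP}. A \emph{$q$-fold cover} $\pi$ of $G$ assigns a permutation $\pi_{uv}$ of $[q]$ to every ordered pair of adjacent vertices, with $\pi_{vu} = \pi_{uv}^{-1}$. A \emph{$\pi$-colouring} is a map $\varphi : V(G) \to [q]$ with $\varphi(v) \neq \pi_{uv}(\varphi(u))$ for every edge $uv$. The \emph{correspondence chromatic number} $\cdp(G)$ is the least $q$ for which every $q$-fold cover admits such a colouring. A list assignment gives rise to a cover: identify each list with $[q]$, and on each edge extend the matching between equal colours to a permutation. Hence $\chi(G) \leq \ch(G) \leq \cdp(G)$.

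Much is known about these parameters for random graphs of large degree. Alon, Krivelevich, and Sudakov~\cite{AKS} conjectured that the choice number and the chromatic number of $\mathbb{G}(n,p)$ are asymptotically equal whenever $np \to \infty$, and Wang and Zeng~\cite{WZ} recently proved this. For triangle-free graphs of maximum degree $d$, Molloy~\cite{Molloy} and Bernshteyn~\cite{Bernshteyn} bounded $\ch$ and $\cdp$, respectively, by $(1+o(1)) d/\log d$. These results do not determine the choice number for any given small degree.

The first unresolved case is the random $4$-regular graph $\mathcal{G}_{n,4}$. Achlioptas and Moore~\cite{AMoore} proved that it is $3$-colourable with probability bounded away from zero. Shi and Wormald~\cite{SW1} showed that this holds asymptotically almost surely (a.a.s.\ for short), and in~\cite{SW2} they proved that a.a.s.\ $\chi(\mathcal{G}_{n,6}) = 4$. The list version of Brooks' theorem~\cite{ERT, Vizing} leaves two possible values, $3$ and $4$, for the choice number of $\mathcal{G}_{n,4}$. Dvo\v{r}\'ak~\cite{Dvorak} recorded as an open question whether $\mathcal{G}_{n,4}$ is a.a.s.\ $3$-choosable, and proposed to approach it through the Alon--Tarsi method~\cite{AT}. Our main result answers this question by a different route.

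\begin{theorem} \label{th::regular}
A.a.s.\ $\ch(\mathcal{G}_{n,4}) = \cdp(\mathcal{G}_{n,4}) = 3$ and $\ch(\mathcal{G}_{n,6}) = \cdp(\mathcal{G}_{n,6}) = 4$.
\end{theorem}

We do not decide whether the Alon--Tarsi number of $\mathcal{G}_{n,4}$ is $3$; see Section~\ref{sec::open}.

The situation for $\mathbb{G}(n,c/n)$ is similar. This graph is a.a.s.\ $3$-colourable for $c \leq 3.847$ by a result of Achlioptas and Molloy~\cite{AMolloy}, and for $c \leq 4.03$ by~\cite{AMoore}. Greedy colouring shows that it is $q$-choosable as long as its $q$-core is empty. By the work of Pittel, Spencer, and Wormald~\cite{PSW}, this holds up to $c \approx 3.35$ for $q=3$ and up to $c \approx 5.15$ for $q=4$. Our second result goes beyond these values.

\begin{theorem} \label{th::binomial}
Let $c > 1$ be a constant and let $G \sim \mathbb{G}(n,c/n)$. If $c \leq 3.69$, then a.a.s.\ $\ch(G) = \cdp(G) = 3$. If $c \leq 6.3$, then a.a.s.\ $\cdp(G) \leq 4$. In particular, if $5.42 \leq c \leq 6.3$, then a.a.s.\ $\ch(G) = \cdp(G) = 4$.
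\end{theorem}

Both theorems follow from one criterion. For $\mathcal{G}_{n,d}$ let $\xi = d-1$, and for $\mathbb{G}(n,c/n)$ let $\xi$ be a Poisson variable with mean $c$. Take $\xi$ items. Independently, discard each with probability $s$ and otherwise give it a uniformly random colour from $[q]$. Let $\gamma(s)$ be the probability that at most $q-2$ distinct colours appear.

\begin{theorem} \label{th::criterion}
Fix $q \geq 3$. Let $G \sim \mathcal{G}_{n,d}$ for a fixed $d \geq 3$, or let $G \sim \mathbb{G}(n,c/n)$ for a fixed $c > 1$. If
\begin{equation} \label{eq::criterion}
s \gamma'(s) < \gamma(s) \quad \textrm{for every } s \in [0,1],
\end{equation}
then a.a.s.\ $\cdp(G) \leq q$.
\end{theorem}

We use a version of the algorithm of~\cite{AMolloy, AMoore}, in which a vertex is coloured as soon as it has only one available colour. The analyses in those papers expose the graph while the algorithm runs. This cannot be done here, since the lists are chosen after the graph. Instead we use the fact that all covers of a tree are isomorphic. It allows us to bound the failure probability of the algorithm, for all covers at once, by a quantity that depends only on the graph.

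Several ingredients come from earlier work. Colouring in synchronous rounds and then repairing rare conflicts is an idea of Shi and Wormald~\cite{SW1}. The independence of the branches at a vertex that has not yet been treated is used by Lauer and Wormald~\cite{LW} and by Hoppen and Wormald~\cite{HW}. The plan of a random first phase that leaves only small components goes back to Beck~\cite{Beck}.

In Section~\ref{sec::prelim} we describe the colouring process and outline the proof. Section~\ref{sec::trees} analyses the process on random trees. In Section~\ref{sec::graphs} we pass to random graphs and prove the three theorems. Section~\ref{sec::open} lists some open problems.

\section{Preliminaries and tools} \label{sec::prelim}

Logarithms are natural, and $n$ is assumed to be large. The two models are treated together. We put $b = \mathbb{E} \xi > 1$. We let $\xi' = d-2$ in the regular model, and let $\xi'$ be Poisson with mean $c$ in the binomial model. Let $h(s)$ be the probability that exactly $q-2$ distinct colours appear when the experiment defining $\gamma(s)$ is performed with $\xi'$ items. An item is pivotal for the event defining $\gamma$ precisely when the other items show $q-2$ colours and its own colour is one of the remaining two. Hence, in both models,
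\begin{equation} \label{eq::derivative}
\gamma'(s) = \frac{2b}{q} \, h(s).
\end{equation}
Note also that $\gamma$ is positive on $[0,1]$.

We study $\mathcal{G}_{n,d}$ through the pairing model. The resulting multigraph is simple with probability bounded away from zero, and conditioned on being simple it is distributed as $\mathcal{G}_{n,d}$ (see~\cite[Chapter 9]{JLR}). The following facts are standard first moment estimates.

\begin{lemma} \label{lem::standard}
The following hold in the pairing model and in $\mathbb{G}(n,c/n)$.
\begin{enumerate}
\item [$(a)$] For $\ell = O(\log n)$, the expected number of cycles of length $\ell$ is $O(b^{\ell})$, and the expected number of paths on $\ell$ vertices is $O(n b^{\ell})$.
\item [$(b)$] A.a.s.\ no connected subgraph on at most $3 \sqrt{\log n}$ vertices has more edges than vertices.
\item [$(c)$] For any fixed $r$ and $r'$, a.a.s.\ at most $\log \log n$ vertices lie within distance $r'$ of a cycle of length at most $r$.
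\end{enumerate}
\end{lemma}

We now describe the process. Let $G$ be a locally finite graph with a $q$-fold cover $\pi$, and let $N \geq 3$ be an integer. Independently, every vertex $v$ receives a uniformly random number $A_v \in [N]$ and a uniformly random ordering of $[q]$. There are $N$ rounds. The \emph{list} of $v$ in round $t$ is
$$
\Lambda_v(t) = [q] \setminus \{\pi_{uv}(\varphi(u)) : u \textrm{ is a neighbour of } v \textrm{ that decided before round } t\}.
$$
The vertex $v$ \emph{decides} in the first round $t$ for which $t = A_v$ or $|\Lambda_v(t)| \leq 1$, and this round is denoted by $T_v$. It then takes as $\varphi(v)$ the first colour of $\Lambda_v(t)$ in its ordering, or the first colour of $[q]$ if $\Lambda_v(t)$ is empty. The map $\varphi$ need not be a $\pi$-colouring. The next definition identifies the vertices that we may have to recolour.

\begin{definition} \label{def::U}
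Let $L$ be a positive integer. For adjacent vertices $u$ and $v$, draw an \emph{arrow} from $u$ to $v$ if $T_v \geq T_u - 1$. A vertex $v$ is \emph{faulty} if it has a neighbour that decides in round $T_v$, or two neighbours that decide in round $T_v - 1$. An \emph{alarm} is a directed path of arrows, possibly a single vertex, which starts at a faulty vertex or has exactly $L$ edges. Let $U$ be the set of last vertices of alarms.
\end{definition}

The last $L$ edges of a longer alarm also form an alarm. Moreover, $T_w$ is determined by the ball of radius $N-1$ around $w$. Hence the event $v \in U$ depends only on the subgraph induced by the vertices within distance $R := L+N$ of $v$, and on the permutations and random choices in this subgraph.

\begin{lemma} \label{lem::forest}
If $G$ is finite and $G[U]$ is a forest for some outcome of the random choices, then $G$ has a $\pi$-colouring.
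\end{lemma}

\begin{proof}
Let $U_0 \subseteq U$ be the set of vertices that can be reached along arrows from a faulty vertex. Put $\Lambda_v(0) = [q]$, so that $|\Lambda_v(T_v - 1)| \geq 2$ for every vertex $v$.

A vertex $v \notin U_0$ is not faulty, and so it loses at most one colour between rounds $T_v - 1$ and $T_v$. Thus $\Lambda_v(T_v) \neq \varnothing$, and $v$ has no conflict with a neighbour that decided earlier. As no neighbour decides in round $T_v$, it follows that $\varphi$ is a $\pi$-colouring of $G - U_0$.

Now let $v \in U_0$. No arrow leaves $U_0$, so every neighbour $u \notin U_0$ of $v$ satisfies $T_u \leq T_v - 2$. Therefore all colours of $\Lambda_v(T_v - 1)$ are compatible with the colouring of $G - U_0$. Every vertex of the forest $G[U_0]$ thus has two available colours, and we can colour each component greedily from a root.
\end{proof}

The proof of Theorem~\ref{th::criterion} has three steps.
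\begin{enumerate}
\item [(S1)] Show that on a tree the distribution of $U$ does not depend on the cover.
\item [(S2)] Choose $L$ and $N$ so that, in the tree which describes the random graph locally, a path on $\ell$ vertices lies in $U$ with probability exponentially smaller than $b^{-\ell}$.
\item [(S3)] Deduce that the random graph a.a.s.\ satisfies the hypothesis of Lemma~\ref{lem::forest} for every cover.
\end{enumerate}

Step (S1) is short. In the \emph{blind process}, every ordered pair $(u,v)$ of adjacent vertices has an independent uniformly random colour $X_{uv} \in [q]$. Once $u$ has decided, the colour $X_{uv}$ is absent from the list of $v$ in all later rounds. The rule for deciding is as before, and no colouring is produced.

\begin{lemma} \label{lem::blind}
For every cover of a tree, the family $(T_v)$ has the same distribution as in the blind process.
\end{lemma}

\begin{proof}
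Working outwards from a root, we can rename the colours at each vertex so that all permutations become the identity. This does not change the distribution of the orderings. Hence the distribution of $(T_v)$ is the same for all covers, and we may take the permutations on different edges to be independent and uniformly random. The permutation on an edge $uv$ is consulted at most once, namely when one endpoint $u$ has just decided and $v$ has not. At that moment $\pi_{uv}(\varphi(u))$ is uniform and independent of everything else exposed so far.
\end{proof}

Since $U$ is a function of the times $T_v$, on trees we always use the blind process. For an edge $uv$ of a tree, the \emph{side of $u$} is the component containing $u$ after the edge $uv$ is deleted. Let $T_{u,v}$ be the round in which $u$ decides when the process is run on this side alone.

\begin{lemma} \label{lem::cavity}
If $T_u \leq T_v$ or $T_{u,v} \leq T_v$, then $T_u = T_{u,v}$. Consequently, the times on the side of $v$ do not change if the side of $u$ is replaced by a single vertex that decides in round $T_{u,v}$.
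\end{lemma}

\begin{proof}
The vertex $v$ has no effect on the side of $u$ up to and including round $T_v$. After that round, $u$ has no effect on the side of $v$.
\end{proof}

\section{The process on random trees} \label{sec::trees}

This section is devoted to Step (S2), which is completed in Proposition~\ref{prop::path}. We assume~\eqref{eq::criterion} and set
$$
\lambda = \max_{0 \leq s \leq 1} \frac{s \gamma'(s)}{\gamma(s)} < 1, \qquad \mu = \frac{1+\lambda}{2}, \qquad C_0 = 1 + \frac{b}{1-\lambda}.
$$
All probabilities are taken over both the tree and the process.

A \emph{branch} is a Galton--Watson tree with offspring distribution $\xi$. Let $S_t$ be the probability that the root of a branch has not decided by the end of round $t$. By Lemma~\ref{lem::cavity},
\begin{equation} \label{eq::recursion}
S_0 = 1 \qquad \textrm{and} \qquad S_t = (1 - t/N) \, \gamma(S_{t-1}) \quad \textrm{for } 1 \leq t \leq N.
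\end{equation}

\begin{lemma} \label{lem::survival}
The following hold for every $1 \leq t \leq N$.
\begin{enumerate}
\item [$(a)$] $(1 - t/N) \gamma'(s) \leq \lambda$ whenever $S_{t-1} \leq s \leq 1$.
\item [$(b)$] $S_{t-1} - S_t \leq \frac{1}{(1-\lambda) N}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq::criterion}, the function $\gamma(s)/s$ is decreasing on $(0,1]$, and by~\eqref{eq::recursion} we have $S_{t-1} > 0$. Hence
$$
(1 - t/N) \gamma'(s) \leq \lambda (1 - t/N) \frac{\gamma(S_{t-1})}{S_{t-1}} = \lambda \frac{S_t}{S_{t-1}} \leq \lambda,
$$
which is (a). Put $\delta_t = S_{t-1} - S_t$, so that $\delta_1 = 1/N$. For $t < N$, part (a) and the mean value theorem give
$$
\delta_{t+1} = \frac{\gamma(S_{t-1})}{N} + \left(1 - \frac{t+1}{N} \right) \big(\gamma(S_{t-1}) - \gamma(S_t) \big) \leq \frac{1}{N} + \lambda \delta_t.
$$
Part (b) follows by induction.
\end{proof}

Let $\mathbb{S}_{\ell}$ be the following random tree. Start with a path $v_1 \ldots v_{\ell}$, called the \emph{spine}. Independently for each $i$, join $v_i$ to the roots of $\xi'$ independent branches. Let $\mathbb{T}_{\ell}$ be obtained from $\mathbb{S}_{\ell}$ by extending the spine with two leaves $v_0$ and $v_{\ell+1}$, which decide in prescribed rounds $\tau_0$ and $\tau_{\ell+1}$. All bounds below are uniform in $\tau_0$ and $\tau_{\ell+1}$.

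For $\tau = (\tau_1, \ldots, \tau_{\ell}) \in [N]^{\ell}$, let $E_i(\tau)$ be the event that $v_i$ would decide in round $\tau_i$ if $v_{i-1}$ and $v_{i+1}$ decided in rounds $\tau_{i-1}$ and $\tau_{i+1}$, and every root $y$ of a branch at $v_i$ decided in round $T_{y,v_i}$. This event depends only on $A_{v_i}$, the colours $X_{u v_i}$, and the branches at $v_i$. Hence the events $E_1(\tau), \ldots, E_{\ell}(\tau)$ are independent. By Lemma~\ref{lem::cavity} and induction on the rounds, in $\mathbb{T}_{\ell}$ we have
\begin{equation} \label{eq::product}
\{T_{v_i} = \tau_i \textrm{ for every } 1 \leq i \leq \ell\} = \bigcap_{i=1}^{\ell} E_i(\tau).
\end{equation}

\begin{lemma} \label{lem::vertex}
The following hold for all sufficiently large $N$.
\begin{enumerate}
\item [$(a)$] If $\tau_i - 1 \notin \{\tau_{i-1}, \tau_{i+1}\}$, then $\Prob(E_i(\tau)) \leq C_0/N$.
\item [$(b)$] If $\{\tau_{i-1}, \tau_{i+1}\} = \{\tau_i - 1, \tau_i + 1\}$, then $\Prob(E_i(\tau)) \leq \mu/b$.
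\end{enumerate}
\end{lemma}

\begin{proof}
Write $t = \tau_i$. Let $D$ be the event that $A_{v_i} = t$, or that $T_{y,v_i} = t-1$ for the root $y$ of some branch at $v_i$. Since $\mathbb{E} \xi' \leq b$, Lemma~\ref{lem::survival}(b) gives $\Prob(D) \leq C_0/N$. In case (a) we have $E_i(\tau) \subseteq D$.

In case (b), suppose that $E_i(\tau)$ holds and $D$ does not. Then $A_{v_i} \geq t$, the roots that decided by round $t-2$ removed exactly $q-2$ colours, and the earlier neighbour on the spine removed one of the other two. By~\eqref{eq::derivative} and Lemma~\ref{lem::survival}(a), the probability of this is at most
$$
\left(1 - \frac{t-1}{N} \right) h(S_{t-2}) \cdot \frac{2}{q} = \left(1 - \frac{t-1}{N} \right) \frac{\gamma'(S_{t-2})}{b} \leq \frac{\lambda}{b}.
$$
It remains to note that $\lambda/b + C_0/N \leq \mu/b$ for large $N$.
\end{proof}

We use $\tau$ to cut the spine into pieces. If $i > 1$ and $\tau_{i-1} = \tau_i - 1$, call $v_{i-1}$ the \emph{trigger} of $v_i$. Otherwise, if $i < \ell$ and $\tau_{i+1} = \tau_i - 1$, call $v_{i+1}$ the trigger of $v_i$. The edges between vertices and their triggers divide $v_1 \ldots v_{\ell}$ into subpaths, which we call \emph{segments}. Every segment has exactly one vertex without a trigger, its \emph{origin}, and $\tau$ increases by one with every step away from the origin. The value of $\tau$ at the origin is the \emph{starting time} of the segment.

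A segment other than the first and the last is a \emph{source} if each of its two neighbours on the spine decides at least two rounds after the adjacent end of the segment. Equivalently, no arrow enters it along the spine. A source on $m$ vertices, together with its branches, forms a copy of $\mathbb{S}_m$. The times in this copy are the same as when the process is run on it alone.

The next lemma says that a long spine is very likely to contain a short source, and even one that avoids any given rare event.

\begin{lemma} \label{lem::sources}
There are constants $z > 1$, $\varepsilon > 0$, $M$, $C_1$ and $N_0$ such that the following holds for all $N \geq N_0$ and $\ell \geq 1$. For every $m \leq M$, let $\mathcal{W}_m$ be an event of probability at most $\varepsilon$ for the process on $\mathbb{S}_m$. Then the probability that every source of $\mathbb{T}_{\ell}$ with $m \leq M$ vertices satisfies $\mathcal{W}_m$ is at most $C_1 (zb)^{-\ell}$.
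\end{lemma}

\begin{proof}
Fix $z$ with $1 < z < 1/\mu$ and put
$$
K = C_0 (b/\mu)^3 \sum_{m \geq 1} m (z \mu)^m, \qquad \eta = e^{-2K}/6.
$$
Choose $M$ so that the terms with $m > M$ contribute at most $\eta$ to $K$. Let $\varepsilon = \eta/(M (zb)^M)$. Choose $N_0$ so that Lemma~\ref{lem::vertex} applies and $(2M+1) K/N_0 \leq \eta$.

Given $\tau$, let the \emph{weight} of a segment $Q$ on $m$ vertices be $(zb)^m$ times the probability of $\bigcap_{v_i \in Q} E_i(\tau)$. If $Q$ is a source and $m \leq M$, then we intersect this event with $\mathcal{W}_m$ as well. The events for different segments are independent. By~\eqref{eq::product}, it suffices to bound by a constant the sum, over all $\tau$, of the product of the weights of the segments. We encode $\tau$ by listing, for every segment, its size, the position of its origin, and its starting time.

Lemma~\ref{lem::vertex}(b) applies to every vertex of a segment other than its origin and its two ends. Lemma~\ref{lem::vertex}(a) applies to the origin, unless it is $v_1$ and $\tau_1 = \tau_0 + 1$, or it is $v_{\ell}$ and $\tau_{\ell} = \tau_{\ell+1} + 1$. As $\mu/b < 1$, the weight of a segment on $m$ vertices is therefore at most
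\begin{equation} \label{eq::weight}
\frac{C_0}{N} (b/\mu)^3 (z \mu)^m,
\end{equation}
where the factor $C_0/N$ is omitted in the two exceptional cases. Summing~\eqref{eq::weight} over all sizes and all positions of the origin, for a fixed starting time, gives $K/N$. In particular, the possible first segments have total weight at most $3K$, and so do the possible last segments.

Call a segment other than the first and the last \emph{special} if it is of one of the following types.
\begin{enumerate}
\item [(i)] It has more than $M$ vertices.
\item [(ii)] Its starting time differs by at most $M$ from that of the preceding segment.
\item [(iii)] It is a source with at most $M$ vertices.
\end{enumerate}
Whatever the preceding segments are, each type has total weight at most $\eta$. For (i) this is the choice of $M$, and for (ii) it is the choice of $N_0$. For (iii), the event $\bigcap_{v_i \in Q} E_i(\tau)$ says that the process on $\mathbb{S}_m$ alone produces the given times on $Q$. For fixed $m$, these events are disjoint for different choices of the times. The total weight is thus at most $\sum_{m \leq M} (zb)^m \Prob(\mathcal{W}_m) \leq \eta$.

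Call the remaining segments, apart from the first and the last, \emph{ordinary}. Consider a run of $r$ consecutive ordinary segments, with starting times $x_1, \ldots, x_r$. Consecutive starting times differ by at least $M+1$. Suppose that $x_j < \min \{x_{j-1}, x_{j+1}\}$ for some $1 < j < r$. Then all times on the $j$th segment are at most $x_j + M - 1$, while all times on the two adjacent segments are at least $x_j + M + 1$. This makes the $j$th segment a source, a contradiction. Hence $x_1, \ldots, x_r$ is a strictly increasing sequence followed by a strictly decreasing one. There are at most $\sum_{i} \binom{N}{i} \binom{N}{r-i} \leq (2N)^r/r!$ such sequences. The possible runs, including the empty one, therefore have total weight at most
$$
\sum_{r \geq 0} \frac{(2N)^r}{r!} \left(\frac{K}{N} \right)^r = e^{2K}.
$$

If there is more than one segment, then between the first and the last there are $j \geq 0$ special segments, which separate $j+1$ runs. Summing from right to left, we find that the total is at most
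$$
3K + (3K)^2 \sum_{j \geq 0} (3 \eta)^j e^{2K(j+1)} = 3K + 18 K^2 e^{2K} =: C_1. \qedhere
$$
\end{proof}

We apply Lemma~\ref{lem::sources} twice. The first application shows that $U$ rarely meets a short spine.

\begin{lemma} \label{lem::rare}
There are integers $L$ and $N \geq N_0$ such that, for every $m \leq M$, the probability that $U$ meets the spine of $\mathbb{S}_m$ is at most $\varepsilon$.
\end{lemma}

\begin{proof}
If $U$ meets the spine, then a directed path with $L$ edges ends on the spine, or there is a faulty vertex within distance $L$ of the spine. We bound the two probabilities in turn, choosing $L$ first and $N$ afterwards.

Let $\ell = L - M$. A path with $L$ edges that ends on the spine has at least $\ell + 1$ vertices in one branch, and leaves this branch through its root. So in the first case some branch contains a path $y_1 \ldots y_{\ell+1}$, where $y_1$ is its root, with an arrow from $y_{i+1}$ to $y_i$ for every $i$. Let $y_0$ be the neighbour of $y_1$ on the spine.

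The expected number of paths on $\ell + 1$ vertices that start at the root of a branch is $b^{\ell}$. Given such a path, each of $y_1, \ldots, y_{\ell}$ carries $\xi'$ further independent branches. This is immediate in the regular model, and in the binomial model it holds because the size-biased version of a Poisson variable $\xi$ is distributed as $\xi + 1$. Condition on $T_{y_0,y_1}$ and $T_{y_{\ell+1},y_{\ell}}$. By Lemma~\ref{lem::cavity}, the times on $y_1 \ldots y_{\ell}$ are then distributed as on the spine of $\mathbb{T}_{\ell}$. A directed path has no source, so Lemma~\ref{lem::sources} with $\mathcal{W}_1 = \cdots = \mathcal{W}_M = \varnothing$ shows that the path is directed with probability at most $C_1 (zb)^{-\ell}$. The expected number of branches is at most $Mb$. The first case thus has probability at most $M b C_1 z^{-(L-M)}$ for every $N \geq N_0$. Fix $L > M$ so that this is at most $\varepsilon/2$.

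Now suppose that $w$ is faulty. By Lemma~\ref{lem::cavity}, either $T_{u,w} = T_{w,u}$ for some neighbour $u$ of $w$, or $T_{u,w} = T_{u',w}$ for two neighbours $u$ and $u'$ of $w$. In both cases the two times are computed in disjoint subtrees, and so they are independent. At least one of these subtrees is a branch, or is the side of a vertex of the spine with respect to an edge of the spine. For a branch, the time takes any given value with probability at most $C_0/N$, by Lemma~\ref{lem::survival}(b). For the spine, the argument of Lemma~\ref{lem::vertex}(a) gives
$$
\Prob(T_{v_i,v_{i+1}} = t) \leq C_0/N + \Prob(T_{v_{i-1},v_i} = t-1),
$$
where the last term is absent if $i=1$. Hence $\Prob(T_{v_i,v_{i+1}} = t) \leq M C_0/N$, and the same holds in the other direction. Each coincidence therefore has probability at most $M C_0/N$, given that the vertices involved are present in the tree. The expected number of choices for $w$, $u$ and $u'$, with $w$ within distance $L$ of the spine, is finite and does not depend on $N$. The second case thus has probability $O(1/N)$, which is at most $\varepsilon/2$ for large $N$.
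\end{proof}

From now on $L$ and $N$, and hence also $R = L+N$, are fixed as in Lemma~\ref{lem::rare}.

\begin{proposition} \label{prop::path}
Join $v_1$ and $v_{\ell}$ in $\mathbb{S}_{\ell}$ to two further trees, one each, which are independent of $\mathbb{S}_{\ell}$. In the resulting tree,
$$
\Prob(v_1, \ldots, v_{\ell} \in U) \leq C_1 (zb)^{-\ell}.
$$
\end{proposition}

\begin{proof}
Condition on the two additional trees and on the random choices in them. By Lemma~\ref{lem::cavity}, the times in $\mathbb{S}_{\ell}$ are then distributed as in $\mathbb{T}_{\ell}$. Suppose that the whole spine lies in $U$, and let $Q$ be a source on $m \leq M$ vertices. No arrow enters the copy of $\mathbb{S}_m$ formed by $Q$ and its branches. Hence every alarm that ends in $Q$ lies inside this copy. The two neighbours of $Q$ on the spine decide too late to affect the times in the copy, or to make one of its vertices faulty. So the process on the copy alone also has an alarm that ends in $Q$. Let $\mathcal{W}_m$ be this event. By Lemma~\ref{lem::rare} it has probability at most $\varepsilon$, and the result follows from Lemma~\ref{lem::sources}.
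\end{proof}

\section{Sparse random graphs} \label{sec::graphs}

We now carry out Step (S3). Throughout this section $G$ is $\mathbb{G}(n,c/n)$ or the multigraph of the pairing model. To every path or cycle $Y$ of $G$ we attach a number $F(Y)$, which does not depend on the cover and which bounds the probability that $Y$ lies in $U$.

Let $\theta = z^{-1/2} < 1$. Fix an integer $m$ so large that, with $m' = m + 2R + 2$,
\begin{equation} \label{eq::rho}
C_1 (zb)^{-m} \leq \rho := \frac{1}{3} (\theta/b)^{m'}.
\end{equation}
Let $Y$ be a path or a cycle on $\ell = O(\log n)$ vertices. Using some fixed rule, choose $k = \lfloor \ell/m' \rfloor$ disjoint subpaths of $Y$ on $m'$ vertices each, and call them \emph{stretches}. The middle $m$ vertices of the $i$th stretch form the \emph{block} $Q_i$. Let $B_i$ be the set of vertices of $G$ within distance $R$ of $Q_i$.

We examine the stretches in order. At the start, the vertices of $Y$ count as seen and the edges of $Y$ as revealed. A stretch is \emph{skipped} if it has been marked at an earlier step. Otherwise we perform a breadth-first search from $Q_i$, revealing the edges at the vertices of $B_i$ one by one in a fixed order. The search stops, and \emph{fails}, as soon as it has found more than $\log n$ vertices, or a newly revealed edge leads to a vertex that has already been seen. In the latter case, if this vertex lies in a later stretch, then we mark that stretch. A stretch is \emph{good} if it is not skipped and its search does not fail.

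For the good stretches, the sets $B_i$ are pairwise disjoint and induce trees. Let $f_i$ be the probability that $Q_i \subseteq U$ in the blind process on the tree $G[B_i]$. Define
$$
F(Y) = \prod_{i=1}^k F_i, \qquad \textrm{where} \quad F_i = \begin{cases} \max \{f_i, \rho\} & \textrm{if the $i$th stretch is good}, \\ 1/\rho & \textrm{if its search fails}, \\ \rho & \textrm{if it is skipped}. \end{cases}
$$
A failed search marks at most one stretch, and so
\begin{equation} \label{eq::good}
\prod_{i \textrm{ good}} \max \{f_i, \rho\} \leq F(Y).
\end{equation}

\begin{lemma} \label{lem::F}
For $\ell = O(\log n)$, the expectation of $\sum_Y F(Y)$ is $O(\theta^{\ell})$ if $Y$ ranges over the cycles of length $\ell$ in $G$, and it is $O(n \theta^{\ell})$ if $Y$ ranges over the paths on $\ell$ vertices.
\end{lemma}

\begin{proof}
Fix a possible $Y$ and condition on its presence in $G$. In the pairing model, this means conditioning on the pairs that form $Y$. Condition also on the first $i-1$ steps, and suppose that the $i$th stretch is not skipped. Then no edge outside $Y$ has been revealed at any of its vertices.

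Only $O(\log^2 n)$ vertices are seen in total. Hence the $i$th search meets a vertex that has already been seen with probability $O(\log^3 n/n)$. Apart from this event, the numbers of new neighbours are $d-2$ on $Y$ and $d-1$ elsewhere in the pairing model. In the binomial model they have distribution $\mathrm{Bin}(n - O(\log^2 n), c/n)$. We can therefore couple the search with the corresponding search from the middle $m$ vertices of the spine of $\mathbb{S}_{m'}$, so that with probability $1 - o(1)$ it does not fail and the two searches find the same tree. The error term is uniform in the conditioning.

In $\mathbb{S}_{m'}$, Proposition~\ref{prop::path} and~\eqref{eq::rho} show that the middle $m$ vertices of the spine all lie in $U$ with probability at most $\rho$. This event depends only on the vertices within distance $R$ of them. Since $\max \{f_i, \rho\} \leq f_i + \rho$ and $\rho$ is a constant, the conditional expectation of $F_i$ is at most $2 \rho + o(1) \leq 3 \rho$. The same bound is trivial for a skipped stretch. It follows that
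$$
\mathbb{E}(F(Y) \mid Y \subseteq G) \leq (3 \rho)^k = O((\theta/b)^{\ell}),
$$
and Lemma~\ref{lem::standard}(a) completes the proof.
\end{proof}

\begin{proof} [Proof of Theorem~\ref{th::criterion}]
Fix $\delta > 0$. Let $\ell_1 = \lceil 2 \log n/\log (1/\theta) \rceil$ and $\omega = \log \log n$. For a constant $r \geq 3$, let $\mathcal{Y}_1$ be the family of cycles of $G$ whose length lies in $(r, \sqrt{\log n}]$. Let $\mathcal{Y}_2$ consist of the cycles whose length lies in $(\sqrt{\log n}, \ell_1]$, together with the paths on $\ell_1$ vertices. Put
$$
\Phi = \sum_{Y \in \mathcal{Y}_1} F(Y) + \rho^{-\omega} \sum_{Y \in \mathcal{Y}_2} F(Y).
$$
By Lemma~\ref{lem::F},
$$
\mathbb{E} \Phi = O(\theta^r) + \rho^{-\omega} \cdot O \big(\theta^{\sqrt{\log n}} + 1/n \big) = O(\theta^r) + o(1).
$$
We may thus fix $r$ so that $\Prob(\Phi > 1/2) \leq \delta$ for all large $n$.

Suppose that $G$ is simple, that $\Phi \leq 1/2$, and that $G$ has the properties in Lemma~\ref{lem::standard}(b) and (c), with $r' = R+2$. We show that $\cdp(G) \leq q$. This suffices, because $\delta$ is arbitrary and the pairing model yields a simple graph with probability bounded away from zero.

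Let $\pi$ be any $q$-fold cover of $G$. Let $Z$ consist of one vertex from each cycle of length at most $r$. By Lemma~\ref{lem::standard}(b), any two of these cycles are at distance greater than $4$. We run the process with one modification: we set $A_v = 1$ for $v \in Z$, and $A_w = N$ for every vertex $w$ at distance $1$ or $2$ from $Z$. Then every $v \in Z$ decides in round $1$. Each neighbour of $v$ has lost only one colour by round $2$, and so it decides in round $3$ or later. Hence $v$ is not faulty and no arrow enters it. Thus $Z \cap U = \varnothing$, and $G[U]$ has no cycle of length at most $r$.

Let $Y \in \mathcal{Y}_1 \cup \mathcal{Y}_2$. Consider the good stretches of $Y$ whose blocks are at distance greater than $R+2$ from $Z$. For these, the set $B_i$ contains no vertex affected by the modification. The events $Q_i \subseteq U$ are independent, since the sets $B_i$ are disjoint. By Lemma~\ref{lem::blind} they have probabilities $f_i$, whatever $\pi$ is.

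If $Y \in \mathcal{Y}_1$, then all good stretches are of this kind, by Lemma~\ref{lem::standard}(b). If $Y \in \mathcal{Y}_2$, then all but at most $\omega$ of them are, by Lemma~\ref{lem::standard}(c). Every factor on the left hand side of~\eqref{eq::good} is at least $\rho$. Therefore $\Prob(V(Y) \subseteq U)$ is at most $F(Y)$ in the first case, and at most $\rho^{-\omega} F(Y)$ in the second.

Consequently, with probability at least $1 - \Phi \geq 1/2$, no member of $\mathcal{Y}_1 \cup \mathcal{Y}_2$ lies in $U$. A cycle of length greater than $\ell_1$ contains a path on $\ell_1$ vertices, so in this case $G[U]$ is a forest. By Lemma~\ref{lem::forest}, $G$ has a $\pi$-colouring.
\end{proof}

It remains to verify~\eqref{eq::criterion} in four cases.

\begin{proof} [Proof of Theorem~\ref{th::regular}]
The lower bounds follow from $\chi(\mathcal{G}_{n,4}) = 3$ and $\chi(\mathcal{G}_{n,6}) = 4$, which hold a.a.s.\ by~\cite{SW1, SW2}.

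For $d=4$ and $q=3$, inclusion-exclusion gives
$$
\gamma(s) = 3 \left(\frac{1+2s}{3} \right)^3 - 2 s^3 = \frac{1 + 6s + 12 s^2 - 10 s^3}{9}.
$$
Hence $9 (\gamma(s) - s \gamma'(s)) = 1 - 12 s^2 + 20 s^3$. The minimum of this polynomial on $[0,1]$ is attained at $s = 2/5$ and equals $9/25 > 0$.

For $d=6$ and $q=4$, we have
$$
\gamma(s) = 6 \left(\frac{1+s}{2} \right)^5 - 8 \left(\frac{1+3s}{4} \right)^5 + 3 s^5 = \frac{23 + 105 s + 150 s^2 - 30 s^3 - 285 s^4 + 165 s^5}{128}.
$$
Hence, for $0 \leq s \leq 1$,
$$
128 (\gamma(s) - s \gamma'(s)) = 23 - 150 s^2 + 60 s^3 + 855 s^4 - 660 s^5 \geq 23 - 150 s^2 + 255 s^4.
$$
The right hand side is positive, as $150^2 < 4 \cdot 23 \cdot 255$. In both cases Theorem~\ref{th::criterion} applies.
\end{proof}

\begin{proof} [Proof of Theorem~\ref{th::binomial}]
For $c > 1$ the graph a.a.s.\ contains an odd cycle. For $c > 2 \log 3/\log (3/2) = 5.419\ldots$ it is a.a.s.\ not $3$-colourable, by the usual first moment argument. This gives the lower bounds.

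Condition~\eqref{eq::criterion} holds at $s=1$, where $\gamma' = 0$. For $s < 1$ put $x = c(1-s)$, $y = e^{-x/q}$ and $w = 1-y$. Each colour is missing with probability $y$, independently of the others. The inequality $1/(1 - e^{-u}) \geq 1/u + 1/2$, valid for $u > 0$, gives $1/w \geq q/x + 1/2$.

For $q=3$ we have $\gamma(s) = y^2 (1 + 2w)$ and, by~\eqref{eq::derivative}, $s \gamma'(s) = 2 (c-x) y^2 w$. So~\eqref{eq::criterion} states that $c$ is smaller than
$$
x + 1 + \frac{1}{2w} \geq \frac{5}{4} + x + \frac{3}{2x} \geq \frac{5}{4} + \sqrt{6} > 3.69.
$$
For $q=4$ we have $\gamma(s) = y^2 (1 + 2w + 3w^2)$ and $s \gamma'(s) = 3 (c-x) y^2 w^2$. So~\eqref{eq::criterion} states that $c$ is smaller than
$$
x + 1 + \frac{2}{3w} + \frac{1}{3w^2} \geq \frac{17}{12} + \left(\frac{x}{2} + \frac{4}{x} \right) + \left(\frac{x}{2} + \frac{16}{3x^2} \right) \geq \frac{17}{12} + 2 \sqrt{2} + 3^{2/3} > 6.3,
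$$
where we used the AM--GM inequality on each bracket. In both cases Theorem~\ref{th::criterion} applies.
\end{proof}

\section{Concluding remarks and open problems} \label{sec::open}

The proof of Theorem~\ref{th::criterion} is constructive. For a typical graph and any list assignment or cover, one run of the modified process followed by the greedy step of Lemma~\ref{lem::forest} finds a colouring with probability at least $1/2$.

Dvo\v{r}\'ak~\cite[Problem 2.1]{Dvorak} asked whether the coefficient of $\prod_v x_v^2$ in the graph polynomial $\prod_{uv \in E} (x_u - x_v)$ of $\mathcal{G}_{n,4}$ is a.a.s.\ non-zero. By the Alon--Tarsi theorem~\cite{AT}, this would also imply $3$-choosability. Our argument gives no information on this coefficient, and the problem remains open (see also~\cite{XZ}). We also do not know whether $\mathcal{G}_{n,4}$ is a.a.s.\ $3$-choosable in the online sense, since our process needs all of the lists from the start.

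Condition~\eqref{eq::criterion} fails for $(d,q) = (5,3)$ and for $(d,q) = (7,4)$, so our criterion does not determine the choice number of $\mathcal{G}_{n,5}$ or of $\mathcal{G}_{n,7}$. It reflects the simplest rule, in which free choices are made at uniformly random times. The algorithms of~\cite{AMolloy, AMoore} give priority to vertices with short lists and large degrees. It seems likely that such priorities can be combined with our argument, which would raise the constant $3.69$ in Theorem~\ref{th::binomial}. More generally, we ask whether a.a.s.\ $\ch(\mathcal{G}_{n,d}) = \chi(\mathcal{G}_{n,d})$ for every fixed $d \geq 3$.

\end{document}
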